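\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Fol}{\mathrm{Fol}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rmap}{\longrightarrow}

\newenvironment{remark}[1][Remark]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{Deformations of logarithmic foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

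\begin{document}

\begin{abstract}
We show that logarithmic foliations of dimension at least two are stable, in every codimension and for all degrees of the polar hypersurfaces.
\end{abstract}

\maketitle

\section{Introduction}

A holomorphic foliation of codimension $q$ on a complex manifold $X$ is given by a line bundle $N$ and a twisted form $\omega\in H^0(X,\Omega^q_X\otimes N)$ that vanishes in codimension at least two and satisfies
\begin{equation}\label{frob}
\iota_{\xi}\omega\wedge\omega=0,\qquad \iota_{\xi}\omega\wedge d\omega=0,
\end{equation}
for all local $(q-1)$-vector fields $\xi$. Where $\omega\neq 0$, the first equation says that $\omega$ is a product of one-forms, and the second that its kernel is involutive. For $X=\PP^n$ and $N=\cO(d)$, these equations cut out a projective scheme
\[\Fol_q(n,d)\subset \PP H^0(\PP^n,\Omega^q(d)),\]
and a basic problem in the subject is to find its irreducible components.

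Products of closed one-forms always solve (\ref{frob}). Let $X$ be a projective manifold of dimension $n$ and let $D=D_1+\ldots+D_r$ be a simple normal crossing divisor. The elements of $H(D):=H^0(X,\Omega^1_X(\log D))$ are closed, so a subspace $W\subset H(D)$ with basis $w_1,\ldots,w_q$ gives a solution
\begin{equation}\label{logform}
\omega_{D,W}:=w_1\wedge\ldots\wedge w_q\in H^0(X,\Omega^q_X(\log D))\subset H^0(X,\Omega^q_X\otimes\cO(D)).
\end{equation}
The resulting foliation $\cF$ is called \emph{logarithmic}, and $D$ is its \emph{polar divisor}. On $\PP^n$, with $D_i=\{F_i=0\}$ of degree $d_i$, the $w$'s are the forms $\sum_i\rho_i\,dF_i/F_i$ with $\sum_i\rho_id_i=0$.

Calvo-Andrade \cite{Calvo} proved that for $q=1$ and $n\geq 3$ the logarithmic foliations with given degrees $d_1,\ldots,d_r$ fill out a component of $\Fol_1(n,\sum d_i)$. These components were shown to be generically reduced in \cite{CGM}. In higher codimension the analogous statement, for $q\leq n-2$, was known in special cases. The case $r=q+1$, where the leaves are the fibers of a rational map, is the subject of \cite{CPV}, which extends \cite{GML}. At most $n+1$ hyperplanes are covered by \cite{CP} (see \cite{Velazquez} for toric varieties). Cerveau and Lins Neto \cite{CLN} treated any number of hyperplanes, and raised the question for arbitrary degrees. Gargiulo Acea \cite{Gargiulo} answered it for $q=2$ under a balancing condition on the degrees. To our knowledge, the general case has remained open.

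\vspace{0.2cm}

In this paper we answer the question in all remaining cases. The answer comes from a description of the deformations of $\cF$ on a general projective manifold, in which $X$ is allowed to vary and the $D_i$ need not be ample.

Two hypotheses are needed. For $J\subset\{1,\ldots,r\}$, write
\[D_J:=\bigcap_{j\in J}D_j,\qquad D_J^{\circ}:=D_J\backslash\bigcup_{j\notin J}D_j,\]
with $D_{\emptyset}=X$, and let $\Res_J:H(D)\to\C^J$ be the map that records the residues along the $D_j$, $j\in J$.
\begin{enumerate}
\item[(A)] The strata $D_J^{\circ}$ with $|J|\leq q$ are affine.
\item[(N)] If $|J|=q+1$ and $D_J\neq\emptyset$, then $\Res_J(W)$ is a hyperplane in $\C^J$, and the coefficients $\lambda^J=(\lambda_j)_{j\in J}$ of its equation satisfy
\[\lambda_i\neq\sum_{j\in J\backslash\{i\}}k_j\lambda_j,\quad\textrm{for all }i\in J\textrm{ and all }k_j\in\Z_{\geq 0}.\]
If $q=1$, we also require that $\sum_{j\in J}\lambda_j\neq 0$.
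\end{enumerate}
Condition (A) holds when $r>q$ and the $D_i$ are ample, and also for the boundary of a toric variety. Condition (N) is a non-resonance condition: transversally to $D_J^{\circ}$, the foliation is generated by a vector field with eigenvalues $\lambda_j$. If the maps $\Res_J$ in (N) are onto, then (N) holds for very general $W$.

There are two evident ways of deforming $\cF$:
\begin{enumerate}[i.]
\item One can deform the pair $(X,D)$, and carry $W$ along.
\item One can move $W$ in the Grassmannian of $H(D)$. This changes the residues, and hence the eigenvalues $\lambda^J$.
\end{enumerate}
To combine them, let $R$ be a local Artin $\C$-algebra and let $X_R$ be a deformation of $X$ over $R$. Forms and vector fields on $X_R$ are always relative to $R$. A \emph{deformation of $\cF$ on $X_R$} is a pair $(N_R,\omega_R)$ that satisfies (\ref{frob}) and reduces to $(\cO(D),\omega_{D,W})$. A \emph{lift of $(D,W)$} consists of $R$-flat divisors $D_{i,R}\subset X_R$ that reduce to the $D_i$, with sum $D_R$, and of a free submodule $W_R$ of rank $q$ of $H(D_R):=H^0(X_R,\Omega^1(\log D_R))$ that maps onto $W$. Our main result says that there are no other deformations.

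\begin{theorem}\label{main}
Let $X$ be a connected projective manifold of dimension $n$, let $1\leq q\leq n-2$, and let $\cF$ be the foliation given by a pair $(D,W)$ satisfying (A) and (N). Let $X_R$ be a deformation of $X$ over a local Artin $\C$-algebra. Then,
\begin{enumerate}[(a)]
\item for every lift $(D_R,W_R)$, the form $\omega_{D_R,W_R}$ given by (\ref{logform}) is a deformation of $\cF$; for fixed $D_R$, the possible $W_R$ are the $R$-points centered at $W$ of the Grassmannian of the free module $H(D_R)$;
\item every deformation of $\cF$ on $X_R$ is isomorphic to $(\cO(D_R),\omega_{D_R,W_R})$, for some lift $(D_R,W_R)$;
\item the lift in (b) is unique.
\end{enumerate}
\end{theorem}

Thus the deformation space of the foliated manifold $(X,\cF)$ is smooth over that of the pair $(X,D)$, with fiber the germ of $\Gr(q,H(D))$ at $W$. In particular, in an algebraic family every foliation near $\cF$ is logarithmic (Corollary \ref{families}). On projective space we obtain:

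\begin{theorem}\label{components}
Let $1\leq q\leq n-2$ and $r\geq q+2$. Let $d_1,\ldots,d_r$ be positive integers with sum $d$. The logarithmic foliations of codimension $q$ with polar hypersurfaces of degrees $d_1,\ldots,d_r$ are dense in an irreducible component of $\Fol_q(n,d)$ of dimension
\[\sum_{i=1}^r\left(\binom{n+d_i}{n}-1\right)+q(r-1-q).\]
The scheme $\Fol_q(n,d)$ is smooth at $\omega_{D,W}$ whenever (N) holds, so this component is generically reduced. Different partitions of $d$ give different components.
\end{theorem}

The method is taken from the work of M\u{a}rcu\c{t} and Osorno Torres on log symplectic structures \cite{MO}. They first show that the singular locus survives any deformation. Once it is fixed, the deformed structure is a nondegenerate logarithmic form, and is controlled by cohomology. They explain the first step infinitesimally: Cartan's formula, applied to an Euler-like vector field along the singular locus, contracts the quotient of the deformation complex by its logarithmic subcomplex. A related analysis by weights, for Poisson structures with normal crossings, appears in \cite{MPS}.

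For a foliation, the persistence of $D$ does not follow from transversality, as it does in \cite{MO}, so the contraction has to do the actual work. Moreover, a suitable vector field exists only along the strata of codimension $q+1$. We use it to deform each $D_i$ formally along these strata, and then pass to all of $D_i$ by a Lefschetz theorem in Grothendieck's style \cite[Ch.~III]{Hartshorne}. The plan of finding invariant hypersurfaces near the singular set and then extending them is present, in analytic form, in \cite{Calvo,CLN}. Working formally avoids small divisors and allows non-reduced bases.

\vspace{0.2cm}

The paper is organized as follows. Section \ref{language} collects the facts on strata and logarithmic forms that we need. In section \ref{coho} we study the leafwise complex with values in the normal bundle of $D_i$, and prove that it is formally acyclic along the deep strata (Proposition \ref{acyclic}). In section \ref{stability} we deduce that the polar divisor persists (Proposition \ref{persist}). Section \ref{proofs} contains the proofs of the two theorems. The examples in section \ref{exam} illustrate their scope, and show that neither (N) nor the bound on $q$ can be dropped.

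\section{The language of logarithmic geometry}\label{language}

Until section \ref{exam}, the data $(X,D,W)$ satisfy the hypotheses of Theorem \ref{main}, and $\omega:=\omega_{D,W}$. We work in the Zariski topology. For $y\in X$, let $J_y$ be the set of indices $j$ with $y\in D_j$. Near $y$ we use \'etale coordinates which include equations $x_j$ of the $D_j$, $j\in J_y$. We set
\[Y:=\{y\in X : |J_y|\geq q+1\}.\]

\subsection{The strata}

Condition (A) forces subvarieties of large dimension to meet the deep strata.

\begin{lemma}\label{meets}
Let $V\subset X$ be an irreducible closed subvariety contained in exactly $s$ of the $D_j$. If $t\leq q+1$ and $\dim V\geq t-s$, then $V$ contains a point $y$ with $|J_y|\geq t$.
\end{lemma}
\begin{proof}
We use descending induction on $s$, the case $s\geq t$ being clear. Let $s<t$, and let $J$ be the set of indices with $V\subset D_j$. Then $|J|\leq q$ and $\dim V\geq 1$, so the projective variety $V$ is not contained in the affine variety $D_J^{\circ}$. Hence $V$ meets some $D_j$ with $j\notin J$. A component of $V\cap D_j$ has dimension $\dim V-1$ and lies in at least $s+1$ of the divisors, so the induction hypothesis applies to it.
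\end{proof}

In particular, each nonempty $D_J$ with $|J|\leq q$ contains a nonempty $D_{J'}$ with $J\subset J'$ and $|J'|=q+1$. Another consequence is the following.

\begin{lemma}\label{picard}
The restriction map $H^1(X,\cO)\to\bigoplus_{|J|=q}H^1(D_J,\cO)$ is injective.
\end{lemma}
\begin{proof}
Let $S$ run over the connected components of the $D_J$ with $|J|=q$. The kernel in question is the Lie algebra of the identity component $P$ of the kernel of $\Pic^0(X)\to\prod_S\Pic^0(S)$. Let $a:X\to P^{\vee}$ be the Albanese map followed by the projection onto the dual abelian variety. Then $a$ is constant on each $S$, and $a(X)$ generates $P^{\vee}$. If $P\neq 0$, choose a hyperplane section of $a(X)$ that avoids the finitely many points $a(S)$. Its preimage is a nonempty divisor in $X$ that meets no $S$. Since $n-1\geq q$, this contradicts Lemma \ref{meets}.
\end{proof}

\subsection{Logarithmic foliations}

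Let $\Sigma\subset X$ be the locus where the bundle map $W\otimes\cO\to\Omega^1(\log D)$ is not injective. On $X\backslash\Sigma$, consider the subbundle
\[\cT:=\ker\big(T_X(-\log D)\rmap W^*\otimes\cO\big).\]
It is involutive, because the elements of $W$ are closed. So, away from $\Sigma$, we may regard $\cF$ as a regular foliation of the logarithmic tangent bundle.

\begin{lemma}\label{regular}
\begin{enumerate}[(i)]
\item If $|J|\leq q$ and $D_J\neq\emptyset$, then $\Res_J:W\to\C^J$ is onto.
\item $\Sigma$ is disjoint from the $D_J$ with $|J|\geq q$, and has codimension at least three.
\item On $X\backslash(\Sigma\cup Y)$, the section $\omega$ of $\Omega^q\otimes\cO(D)$ has no zeros, and its kernel is $\cT$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $J'\supset J$ with $|J'|=q+1$ and $D_{J'}\neq\emptyset$. Taking all $k_j=0$ in (N), we see that no entry of $\lambda^{J'}$ vanishes. So the hyperplane $\Res_{J'}(W)$ projects onto $\C^J$, which proves (i).

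If $|J|=q$, then $\Res_J$ is injective on $W$ by (i). At each point of $D_J$ it factors through the fiber of $\Omega^1(\log D)$, so $\Sigma\cap D_J=\emptyset$. By Lemma \ref{meets}, $\dim\Sigma\leq q-1\leq n-3$.

Let $y\notin\Sigma\cup Y$ and $J:=J_y$. By (i), $W$ has a basis consisting of forms $w_j$, $j\in J$, with $w_j-dx_j/x_j$ regular at $y$, and of forms $w'_a$ that are regular at $y$. As $y\notin\Sigma$, the $w'_a$ are independent on $T_yD_J$. Therefore the regular forms $x_jw_j$ and $w'_a$ are independent at $y$, and their product is $\omega$ in a local frame of $\cO(D)$. A vector field $v$ killed by $x_jw_j$ satisfies $v(x_j)\in(x_j)$. So the kernel of $\omega$ consists of logarithmic vector fields, and equals $\cT$.
\end{proof}

\subsection{Deformations}

We recall three standard facts about a deformation $X_R$ with a lift $D_R$ of $D$.

First, a section of a vector bundle on $X_R$ that vanishes on a nonempty open set is zero, and sections extend across closed sets of codimension at least two. The same holds on each $D_{i,R}$. To see this, filter by the powers of the maximal ideal of $R$.

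Second, we need Deligne's degeneration theorem: \emph{the $R$-module $H(D_R)$ is free, its reduction is $H(D)$, and its elements are closed.} For $R=\C$ this is \cite[3.2.13, 3.2.14]{HodgeII}. The general case follows by the comparison of lengths in \cite[5.5]{Deligne}, because the relative logarithmic de Rham complex computes $H^{\bullet}(X\backslash D,R)$.

Third, equations (\ref{frob}) keep their meaning over $R$. Suppose that the coefficient of $e_1\wedge\ldots\wedge e_q$ in $\omega_R$, for some local coframe $(e_a)$, is a unit, and normalize it to be $1$. Contracting $\omega_R$ with $q-1$ of the first $q$ dual vectors gives forms $\theta_a\equiv e_a$ modulo $e_{q+1},\ldots,e_n$, for $1\leq a\leq q$. The first equation gives $\theta_a\wedge\omega_R=0$, hence $\omega_R=\theta_1\wedge\ldots\wedge\theta_q$. The second then gives $d\theta_a\wedge\omega_R=0$. So, over $X\backslash(\Sigma\cup Y)$, the kernel of a deformation $\omega_R$ is an involutive subbundle of the tangent bundle of $X_R$ that reduces to $\cT$.

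We call $D_{i,R}$ \emph{invariant} if $df\wedge\omega_R\equiv 0$ modulo $f$, for every local equation $f$ of $D_{i,R}$. By the first and third facts, it is equivalent to ask that the kernel of $\omega_R$ be tangent to $D_{i,R}$ over $X\backslash(\Sigma\cup Y)$.

\begin{lemma}\label{invariant}
All the $D_{i,R}$ are invariant if and only if $\omega_R$ is a section of the subsheaf $\Omega^q(\log D_R)\otimes N_R(-D_R)$ of $\Omega^q\otimes N_R$.
\end{lemma}
\begin{proof}
Use relative coordinates that include equations $x_j$ of the $D_{j,R}$ through a given point, and write $\omega_R=\sum_Kf_K\,dx_K$. Both conditions say that $f_K$ is divisible by each of these $x_j$ with $j\notin K$.
\end{proof}

\section{Cohomology along a polar component}\label{coho}

Let $M$ be an $\cO$-module on an open subset of $X\backslash\Sigma$, with a flat connection along $\cT$. Its \emph{leafwise complex} is
\[C^{\bullet}(M):=\mathcal{H}om(\wedge^{\bullet}\cT,M),\]
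with the Chevalley--Eilenberg differential $d$. Every fractional ideal generated by monomials in the $x_j$ is preserved by logarithmic vector fields, so quotients of such ideals are examples.

Fix a component $Z:=D_i$, with normal bundle $L:=\cO_X(Z)/\cO_X$. As we will see in section \ref{stability}, the obstruction to deforming $Z$ as an invariant divisor lives in $C^1(L)$. Let $I\subset\cO_Z$ be the ideal of $Y\cap Z$; this set is nonempty by Lemma \ref{meets}.

\begin{proposition}\label{acyclic}
For every $k\geq 1$, the complex of sheaves $C^{\bullet}(L/I^kL)$ is exact.
\end{proposition}

The proof rests on the next lemma, which is the counterpart of the homotopy in \cite{MO}.

\begin{lemma}\label{homotopy}
Let $y\in Y$, let $J\subset K\subset J_y$ with $|J|=q+1$, and let $\kappa\in\Z^{J_y}$. Near $y$, let $I_K$ be the ideal generated by the $x_j$, $j\in K$, and put $M:=x^{\kappa}\cO/x^{\kappa}I_K$. There is a section $v$ of $\cT$ near $y$, which vanishes along $D_K$ as a vector field, such that
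\[d\circ\iota_v+\iota_v\circ d=\mu\cdot\id\ \textrm{ on }C^{\bullet}(M),\qquad\textrm{where }\mu:=\sum_{j\in J}\kappa_j\lambda^J_j.\]
\end{lemma}
\begin{proof}
Consider $e:=\sum_{j\in J}\lambda^J_jx_j\partial_{x_j}$. For $w\in W$, the restriction of $w(e)$ to $D_K$ is $\sum_j\lambda^J_j\Res_j(w)=0$. Since $\cT$ is a subbundle near $y$, it has a section $v$ with
\[v\equiv e\quad\textrm{modulo }I_K\cdot T_X(-\log D).\]
By Cartan's formula, we have to show that the Lie derivative along $v$ acts on $C^{\bullet}(M)$ as $\mu$.

The vector field $v$ maps $\cO$ into $I_K$, and $v(x^{\kappa})\equiv\mu x^{\kappa}$ modulo $x^{\kappa}I_K$. So $v$ acts on $M$ as $\mu$. It remains to check that $[v,u]\in I_K\cT$ for every section $u$ of $\cT$, because $I_K$ annihilates $M$. The vector field $e$ commutes with the standard frame of $T_X(-\log D)$ and maps $\cO$ into $I_K$, so $[e,u]\in I_K\cdot T_X(-\log D)$. The same holds for $[v-e,u]$, since $u$ preserves $I_K$. Finally, $[v,u]$ is a section of the subbundle $\cT$, so it lies in $I_K\cT$.
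\end{proof}

\begin{proof}[Proof of Proposition \ref{acyclic}]
The statement is local at a point $y\in Y\cap Z$. Near $y$ we have $L/I^kL=x_i^{-1}\cO/x_i^{-1}\mathfrak{a}\cO$, where $\mathfrak{a}$ is a monomial ideal in $\C[x_j:j\in J_y]$. This ideal contains $x_i$, and at every point of its zero set at least $q+1$ of the variables vanish.

Any monomial ideal can be joined to the unit ideal by a finite chain of monomial ideals, in which each quotient is generated by one monomial whose annihilator is generated by variables. The map $(x_j)_{j\in J_y}$ to affine space is flat, so we may pull back such a chain. We obtain a filtration of $L/I^kL$, preserved by $\cT$, whose quotients are modules $x^{\kappa}\cO/x^{\kappa}I_K$ with
\[i\in K,\qquad |K|\geq q+1,\qquad\kappa_i=-1,\qquad\kappa_j\geq 0\ \textrm{ for }j\neq i.\]
Choose $J\subset K$ with $i\in J$ and $|J|=q+1$. The constant $\mu$ of Lemma \ref{homotopy} is $-\lambda_i+\sum_{j\in J\backslash\{i\}}\kappa_j\lambda_j$, which is nonzero by (N). So the leafwise complex of each quotient is exact, and the result follows.
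\end{proof}

\begin{remark}
Call $W$ \emph{totally non-resonant} if the entries of each $\lambda^J$ are linearly independent over $\mathbb{Q}$. In this case, Proposition \ref{acyclic} also holds with $\cO_Z(D)=\cO_X(D)/\cO_X(D-Z)$ in place of $L$. The proof is the same: now $\kappa_j\geq-1$, but still $\kappa_i=-1$, so $\mu\neq 0$.
\end{remark}

To pass from the formal neighborhood of $Y\cap Z$ to $Z$, we use a case of formal duality (compare \cite[Ch.~III, \S3]{Hartshorne}). This is where it matters that the leaves have dimension at least two.

\begin{lemma}\label{lefschetz}
The map $H^p(Z,L)\to\varprojlim_kH^p(Z,L/I^kL)$ is bijective for $p=0$ and injective for $p=1$.
\end{lemma}
\begin{proof}
Let $G$ be a vector bundle on $Z$. We first show that
\begin{equation}\label{cd}
H^p(Z\backslash Y,G)=0\quad\textrm{for }p\geq q.
\end{equation}
Put $Z_s:=\{y\in Z:|J_y|\geq s\}$, so that $Z_1=Z$ and $Z_{q+1}=Y\cap Z$. For $1\leq s\leq q$, the set $S:=Z_s\backslash Z_{s+1}$ is smooth and closed of codimension $s-1$ in $Z\backslash Z_{s+1}$, and it is affine by (A). The local cohomology sheaves of $G$ along $S$ are concentrated in degree $s-1$. They are quasi-coherent and supported on $S$, so they have no higher cohomology. Hence $H^p_S(Z\backslash Z_{s+1},G)=0$ for $p\neq s-1$. Now (\ref{cd}) follows by induction on $s$ from the exact sequences
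\[H^p_S(Z\backslash Z_{s+1},G)\rmap H^p(Z\backslash Z_{s+1},G)\rmap H^p(Z\backslash Z_s,G).\]

Take $G:=L^{-1}\otimes\Omega^{n-1}_Z$. Serre duality and the description of cohomology on an open set as a limit of Ext groups give
\[\varinjlim_kH^p(Z,I^kL)^*=\varinjlim_k\Ext^{n-1-p}(I^k,G)=H^{n-1-p}(Z\backslash Y,G).\]
For $p\leq 1$ we have $n-1-p\geq q$, so this vanishes. The spaces $H^p(Z,I^kL)$ are finite dimensional. Therefore, for $p\leq 1$ and each $k\geq 0$, the map $H^p(Z,I^{k'}L)\to H^p(Z,I^kL)$ is zero for large $k'$. The lemma follows from the long exact sequences of $0\to I^kL\to L\to L/I^kL\to 0$.
\end{proof}

\section{Stability of the polar divisor}\label{stability}

We now prove the main step towards Theorem \ref{main}. The form $\omega$ does not vanish along $D$, so there is no equation for $D$ that could simply be perturbed. Instead, we construct the deformed divisor order by order.

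\begin{proposition}\label{persist}
Let $(N_R,\omega_R)$ be a deformation of $\cF$ on $X_R$. Then each $D_i$ has a unique invariant lift $D_{i,R}\subset X_R$.
\end{proposition}

\begin{proof}
We use induction on the length of $R$; for $R=\C$ see Lemma \ref{invariant}. Let $\epsilon\in R$ be a nonzero element killed by the maximal ideal, and put $R':=R/(\epsilon)$. By induction, all the $D_j$ have unique invariant lifts $D_{j,R'}$. Fix $Z=D_i$, and keep the notation of section \ref{coho}.

Locally, $D_{i,R'}$ can be lifted to $X_R$ by lifting its equation. We write $f$ for the equation of a local lift, and $f_0$ for its reduction to $X$. The lifts form a torsor under $L$: the section $b=\beta/f_0$ acts by $f\mapsto f+\epsilon\beta$.

\vspace{0.2cm}

\textit{Step 1. The cocycle of a local lift.}

Let $f$ be a local lift. We first work over $X\backslash(\Sigma\cup Y)$. There, a local section $v$ of $\cT$ extends to a section $\tilde v$ of the kernel of $\omega_R$. Since $D_{i,R'}$ is invariant, we can write
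\[\tilde v(f)=hf+\epsilon\gamma,\qquad\textrm{and we set}\quad c(v):=\gamma/f_0\in L.\]
The map $\tilde v\mapsto c(v)$ is linear over functions, and its target is killed by the maximal ideal of $R$. So $c(v)$ depends only on $v$. It is also unchanged if $f$ is multiplied by a unit. Thus $c$ is a section of $C^1(L)$, and it vanishes precisely when the lift is invariant.

Next, note that
\[\tilde v(f+\epsilon\beta)=h\,(f+\epsilon\beta)+\epsilon\big(\gamma+v(\beta)-h\beta\big).\]
Hence, moving the lift by $b$ replaces $c$ by $c+db$. Similarly, for two sections $v_1,v_2$ we find
\[[\tilde v_1,\tilde v_2](f)=(\tilde v_1h_2-\tilde v_2h_1)f+\epsilon\big((v_1\gamma_2-h_1\gamma_2)-(v_2\gamma_1-h_2\gamma_1)\big).\]
The kernel of $\omega_R$ is involutive, so this says that $dc=0$.

\vspace{0.2cm}

\textit{Step 2. The cocycle extends across $Y$.}

The sheaf $C^1(L)$ is a vector bundle on $Z\backslash\Sigma$, and $Y\cap Z$ has codimension $q$ in $Z$. For $q\geq 2$, it follows that $c$ extends.

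Let $q=1$. It suffices to show that $c$ is regular at the points $y$ with $J_y=\{i,j\}$. Near $y$, put $x_i:=f$, and let $x_j$ be a lift of an equation of $D_{j,R'}$. By Lemma \ref{invariant} over $R'$, in a local frame of $N_R$ we have
\[\omega_R=x_ix_j\,w+\epsilon\eta,\]
where $w$ is logarithmic along $x_ix_j=0$ and $\eta$ is regular. The function $\rho:=w(x_i\partial_{x_i})$ is a unit at $y$, by Lemma \ref{regular}(i). Extend a section $v$ of $\cT$ to a logarithmic vector field $v_R$ with $w(v_R)=0$. Where $x_j\neq 0$, the vector field
\[\tilde v:=v_R-\epsilon\,\frac{\eta(v)}{\rho\,x_j}\,\partial_{x_i}\]
lies in the kernel of $\omega_R$. Therefore $c(v)=-\eta(v)/(\rho\,x_ix_j)$.

So $c$ has at most a simple pole along $D_j\cap Z$, and its polar part $\bar c$ is a cocycle in $C^1(M)$, where $M$ is the module of Lemma \ref{homotopy} for $K=J=\{i,j\}$ and $\kappa=(-1,-1)$. The vector field $v$ of that lemma vanishes along $D_K$, so $\bar c(v)=0$. The homotopy formula gives $(\lambda_i+\lambda_j)\bar c=0$, and $\bar c=0$ by (N).

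In all cases, $c$ is now a cocycle defined wherever the lift is, apart from $\Sigma$. The rule $c\mapsto c+db$ remains valid, by density.

\vspace{0.2cm}

\textit{Step 3. Existence.}

Cover $Z$ by open sets $U_a$ carrying lifts, with cocycles $c_a$. On $U_a\cap U_{a'}$, the second lift is obtained from the first by a section $g_{aa'}$ of $L$, and $c_{a'}=c_a+dg_{aa'}$. The sheaf $L/I^kL$ is supported on $Y$, which is disjoint from $\Sigma$. By Proposition \ref{acyclic}, there is a unique section $b_{a,k}$ of $L/I^kL$ over $U_a$ such that
\[db_{a,k}\equiv c_a\quad\textrm{modulo }I^k.\]
By uniqueness, $b_{a',k}-b_{a,k}\equiv g_{aa'}$ modulo $I^k$. So the class of $(g_{aa'})$ in $H^1(Z,L)$ vanishes in $H^1(Z,L/I^kL)$ for every $k$. By Lemma \ref{lefschetz} it is zero, and we can choose a global lift.

Let $c$ be the cocycle of this global lift. The corresponding sections $b_k\in H^0(Z,L/I^kL)$ are compatible with each other, again by uniqueness. By Lemma \ref{lefschetz}, they come from one section $b\in H^0(Z,L)$. After moving the lift by $-b$, we have $c\equiv 0$ modulo $I^k$ for all $k$. By Krull's theorem, $c$ vanishes near the nonempty set $Y\cap Z$. Since $Z$ is irreducible, $c=0$, and the lift is invariant.

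\vspace{0.2cm}

\textit{Step 4. Uniqueness.}

Two invariant lifts agree over $R'$, by induction. So they differ by a section $b\in H^0(Z,L)$ with $db=0$. By Proposition \ref{acyclic}, $b\equiv 0$ modulo $I^k$ for all $k$, and hence $b=0$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{components}}\label{proofs}

By Proposition \ref{persist} and Lemma \ref{invariant}, every deformation of $\cF$ is given by a logarithmic form with values in a line bundle. It remains to show that the line bundle is trivial and that the form is a product of global one-forms. Both facts are read off from residues.

\begin{lemma}\label{trivial}
Let $D_R$ be a lift of $D$. Let $\cW_R$ be a subbundle of $\Omega^1(\log D_R)$ over $X\backslash\Sigma$ that reduces to $W\otimes\cO$. Then $\cW_R=W_R\otimes_R\cO$, for a unique submodule $W_R\subset H(D_R)$ such that $(D_R,W_R)$ is a lift of $(D,W)$.
\end{lemma}
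\begin{proof}
Write $U:=X\backslash\Sigma$. As $\Sigma$ has codimension at least three, $H^1(U,\cO_X)=H^1(X,\cO_X)$. We claim that every element of $W$ lifts to a section of $\cW_R$ over $U$. For $R'=R/(\epsilon)$ as above, we have an exact sequence
\[H^0(U,\cW_R)\rmap H^0(U,\cW_{R'})\stackrel{\delta}{\rmap}W\otimes H^1(X,\cO_X),\]
and, by induction on the length, it suffices to show that $\delta=0$.

Let $|J|=q$. By Lemma \ref{regular}, $D_J\subset U$, and the residues identify the restriction of $\cW_R$ to $D_{J,R}:=\bigcap_{j\in J}D_{j,R}$ with the trivial bundle $\cO^J$. Functions on $D_{J,R'}$ are locally constant, so they lift to $D_{J,R}$. Hence the image of $\delta$ restricts to zero on $D_J$. By Lemma \ref{picard}, $\delta=0$.

Lifts of a basis of $W$ form a frame of $\cW_R$. They extend across $\Sigma$ to elements of $H(D_R)$, and we let $W_R$ be their span. Functions on $X_R$ defined over $U$ are constant, so $W_R=H^0(U,\cW_R)$. This gives uniqueness.
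\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (a) follows from Deligne's theorem: the module $H(D_R)$ is free with reduction $H(D)$, and a product of closed one-forms satisfies (\ref{frob}).

For (b), let $(N_R,\omega_R)$ be a deformation, and let $D_R$ be the sum of the invariant lifts from Proposition \ref{persist}. By Lemma \ref{invariant}, $\omega_R$ is a section of $\Omega^q(\log D_R)\otimes N_R(-D_R)$. As such, it has no zeros over $X\backslash\Sigma$, because its reduction has none. The first equation in (\ref{frob}) holds for logarithmic $\xi$, by density. So $\omega_R$ is locally a product of $q$ independent logarithmic one-forms, which span a subbundle $\cW_R$ as in Lemma \ref{trivial}. Let $W_R$ be the resulting module. The ratio of $\omega_R$ and $\omega_{D_R,W_R}$ is a trivialization of $N_R(-D_R)$ over $X\backslash\Sigma$. This trivialization and its inverse extend across $\Sigma$, and give the required isomorphism.

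For (c), note that the components of $D_R$ are invariant for $\omega_{D_R,W_R}$, by Lemma \ref{invariant}. So $D_R$ is unique by Proposition \ref{persist}, and then $W_R$ is unique by Lemma \ref{trivial}.
\end{proof}

\begin{corollary}\label{families}
Let $\mathcal{X}\to T$ be a smooth projective morphism of complex schemes of finite type, and let $\omega_T$ be a twisted relative $q$-form satisfying (\ref{frob}). Suppose that the fiber over $0\in T$ is $(X,\omega_{D,W})$. Then, for all $t$ near $0$, the foliation defined by $\omega_t$ is logarithmic, and its polar divisor is a simple normal crossing deformation of $D$.
\end{corollary}
\begin{proof}
The pairs $(D',W')$ on the fibers are parameterized by a scheme over $T$, namely a Grassmann bundle over an open subset of a product of relative Hilbert schemes. Let $T'$ be the closed subscheme on which $\omega_T$ and $\omega_{D',W'}$ are pointwise proportional, that is, on which their product in $\wedge^2(\Omega^q)$ vanishes. Over an Artin ring, and at the point $(D,W)$, both forms are nonzero outside codimension two. So proportionality means that they are isomorphic deformations. By Theorem \ref{main}, the map $T'\to T$ induces an isomorphism of completed local rings at $(D,W)$. It is therefore \'etale there, and its image contains a neighborhood of $0$.
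\end{proof}

\begin{proof}[Proof of Theorem \ref{components}]
Put $\Lambda:=\{\rho\in\C^r:\sum_i\rho_id_i=0\}$. For each simple normal crossing divisor $D$ with components of degrees $d_i$, residues identify $H(D)$ with $\Lambda$, and likewise $H(D_R)$ with $\Lambda\otimes R$. So the pairs $(D,W)$ with $\omega_{D,W}\neq 0$ form an open subset
\[P\subset\prod_{i=1}^r\PP H^0(\PP^n,\cO(d_i))\times\Gr(q,\Lambda),\]
and (\ref{logform}) defines a morphism $\varphi:P\to\Fol_q(n,d)$. Condition (A) holds at every point of $P$. Since $r\geq q+2$, the projection $\Lambda\to\C^J$ is onto for $|J|=q+1$. So a very general $W$ is totally non-resonant, and in particular satisfies (N). Thus $P$ is nonempty, smooth and irreducible, of the stated dimension.

Let $(D,W)$ satisfy (N). The $R$-points of $P$ centered at $(D,W)$ are the lifts of $(D,W)$ to $\PP^n_R$. Line bundles on $\PP^n$ are rigid, so the $R$-points of $\Fol_q(n,d)$ centered at $\omega_{D,W}$ are the isomorphism classes of deformations on $\PP^n_R$. By Theorem \ref{main}, $\varphi$ is a bijection between these two sets, for every $R$. Hence $\varphi$ is \'etale at $(D,W)$. It follows that $\Fol_q(n,d)$ is smooth at $\omega_{D,W}$, and that the closure of $\varphi(P)$ is an irreducible component of dimension $\dim P$.

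Suppose that two partitions of $d$ give the same component. Both parameterizations are dominant and generically finite. So a very general point of the component comes from two totally non-resonant pairs $(D,W)$ and $(D',W')$, one for each partition. Then
\[w_1\wedge\ldots\wedge w_q=g\,w'_1\wedge\ldots\wedge w'_q,\]
for a rational function $g$ with divisor $D'-D$. Both products are closed, so $g$ is killed by $\cT$. If a component $Z$ of $D$ were not contained in $D'$, then $g$ would define a nonzero flat section of $\cO_Z(D)$. By the remark after Proposition \ref{acyclic}, such a section vanishes modulo $I^k$ for all $k$, which is a contradiction. By symmetry $D=D'$, and the partitions coincide.
\end{proof}

\section{Examples}\label{exam}

The first two examples lie outside projective space. The last two show the role of the hypotheses.

\begin{example}\rm
Let $X$ be a smooth projective toric variety, with boundary $D$, and let $\mathfrak{t}$ be the Lie algebra of the torus. The strata are tori, so (A) holds. We have $H(D)=\mathfrak{t}^*$, and the maps $\Res_J$ with $D_J\neq\emptyset$ are onto. The foliation given by $W$ is generated by the subalgebra $W^{\perp}\subset\mathfrak{t}$. Since $T_X(-\log D)$ is trivial and $H^1(X,\cO)=0$, the pair $(X,D)$ is rigid.

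Let $W^{\perp}$ be very general, of dimension between $2$ and $n-1$. By Theorem \ref{main}, the only deformations of $(X,\cF)$ come from moving $W^{\perp}$ in $\mathfrak{t}$. This holds even when $X$ is not rigid, as for the product of $\PP^2$ and the Hirzebruch surface $\mathbb{F}_2$: the foliation does not extend to any nontrivial deformation of $X$.
\end{example}

\begin{example}\rm
Let $X$ be an abelian variety of dimension $n\geq q+2$, and let $D_1,\ldots,D_r$, with $r\geq q+2$, be general members of a very ample linear system. Then $H(D)$ is an extension of $\{\rho\in\C^r:\sum\rho_i=0\}$ by $H^0(X,\Omega^1)$, and a very general $W$ satisfies (N). So the deformation space of $(X,\cF)$ is smooth of relative dimension $q(n+r-1-q)$ over that of $(X,D)$. Here the line bundle $N$ has nontrivial deformations, and part (b) of Theorem \ref{main} shows that it can only move together with $D$.
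\end{example}

\begin{example}\rm
Let $D$ be the union of the coordinate hyperplanes in $\PP^n$, and let $2\leq q\leq n-2$. Choose general diagonal vector fields $v_1,\ldots,v_{n-q}$ subject to $v_a(x_0/x_1)=0$. They generate a logarithmic foliation for which $W$ contains $d\log(x_0/x_1)$. So $\lambda^J_0=\lambda^J_1$ whenever $0,1\in J$, and (N) fails.

Over $R=\C[\epsilon]/(\epsilon^2)$, replace $v_1$ by $v_1+\epsilon x_1\partial_{x_0}$. The vector fields still commute, so they define a deformation. Let $\alpha$ be the common eigenvalue of $v_1$ on $x_0$ and $x_1$. For every linear form $g$ we have
\[(v_1+\epsilon x_1\partial_{x_0})(x_0+\epsilon g)=\alpha\,(x_0+\epsilon g)+\epsilon\,(x_1+v_1g-\alpha g).\]
The coefficient of $x_1$ in the last bracket is $1$. Hence the hyperplane $x_0=0$ has no invariant lift, and part (b) of Theorem \ref{main} fails.
\end{example}

\begin{example}\rm
For $q=n-1$, the set $Y$ is finite, and the proof of Lemma \ref{lefschetz} breaks down. So does the theorem. Take $r\geq 4$ general lines in $\PP^2$ and a very general $W$ of dimension one. Conditions (A) and (N) hold, and $\cF$ has degree $r-2\geq 2$. The space of foliations of this degree is irreducible, and by Jouanolou's theorem \cite{Jouanolou} its very general member has no invariant algebraic curve.
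\end{example}

\end{document}
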